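\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\def\gin{\operatorname{gin}}
\def\tr{\operatorname{tr}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\a{{\alpha}}
\def\eps{{\varepsilon}}

\begin{document}

\title{Fr\"oberg's conjecture and reduction numbers of generic ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $R=k[x_1,\ldots,x_n]$ be a polynomial ring over an infinite field and $I\subset R$ a homogeneous ideal. For $s\ge\dim R/I$, the {\it $s$-reduction number} $r_s(R/I)$ is the least integer $r$ for which there are linear forms $y_1,\ldots,y_s$ with $(I,y_1,\ldots,y_s)_{r+1}=R_{r+1}$. If $R/I$ is artinian, then $r_0(R/I)$ is its top degree, which is also its Castelnuovo-Mumford regularity. Hoa and Trung [HT] proved that in characteristic zero $r_s(R/I)+1$ is the exponent of the least power of $x_{n-s}$ in the reverse lexicographic generic initial ideal $\gin(I)$. They also found the largest value of $r_s$ for a given Hilbert function. It is the bound of Eakin and Sathaye [EaS], and the lex-segment ideal attains it.

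Much less is known about the smallest values. Among the ideals generated by $m$ forms of degrees $d_1,\ldots,d_m$, these occur for generic forms. Fr\"oberg [F] conjectured that the Hilbert series of $R/I$ is then
$$\frac{(1-z^{d_1})\cdots(1-z^{d_m})}{(1-z)^n},$$
truncated before its first non-positive coefficient. This would determine every $r_s(R/I)$. A conjecture of Moreno-Soc\'{\i}as [M], which implies Fr\"oberg's [P], describes all of $\gin(I)$. Fr\"oberg's conjecture is known for $n\le3$ [F], [A], for $m\le n+1$ in characteristic zero [St], in the first non-trivial degree [HL], and in many cases with a very large number of forms [N]. See [KY] for recent verifications of particular cases.

These results do not reach the top degree of $R/I$ when $m\sim\a n$ with $\a>1$, which is the basic case in the complexity theory of overdetermined systems. For quadrics, Bardet, Faug\`ere, Salvy and Yang [BFSY] derived from the conjectured series the formula
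$$r_0(R/I)=\Big(\a-\frac12-\sqrt{\a(\a-1)}\Big)n+o(n).$$
It underlies the usual estimates for the cost of Gr\"obner basis and linearization algorithms (see also [D]). To our knowledge it has remained conditional. For the related problem of refuting random polynomial systems, degree bounds of the right order, without the sharp constant, were obtained in [HK].

In this paper we prove this formula unconditionally in characteristic zero, for all bounded degrees and for the higher reduction numbers as well. Put
$$\Theta(n;d_1,\ldots,d_m)=\sup_{0<z<1}\Big(\frac{nz}{1-z}-\sum_{a=1}^m\frac{d_az^{d_a}}{1-z^{d_a}}\Big).$$
If $I$ is generated by $m=O(n)$ generic forms of bounded degrees and $s>n-m$, then
$$r_s(R/I)=\Theta(n-s;d_1,\ldots,d_m)+o(n)$$
(Theorem \ref{main}). This locates the pure powers in $\gin(I)$ (Corollary \ref{gin}). It also gives a lower bound for the reduction numbers of arbitrary ideals in every characteristic. For $m>n$ we determine the exponential growth rate of the Hilbert function below the top degree (Theorem \ref{Hilbert}). Fr\"oberg's conjecture amounts to saying that multiplication by one more generic form has maximal rank. We show that this holds up to a factor $1-o(1)$ in all but $o(n)$ degrees (Corollary \ref{rank}). All these statements are asymptotic, and we do not prove the exact conjecture.

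The main step is a bound of Macaulay type for all quotients of $R/I$ (Theorem \ref{growth}). Beyond degree $\Theta$ it says that they hardly grow, and a deformation argument turns this into vanishing. To prove the bound we take random forms and study the operator $\sum f_af_a^*$, whose kernel is the inverse system of $I$. We show that, for the moments we need, every element of the inverse system behaves like a common zero of the forms. At a common zero the required estimate comes from an explicit iteration.

Several tools are borrowed. We use Wick symbols [Be], the Marchenko-Pastur law [MP], a moment estimate of Haagerup and Thorbj\o rnsen [HaT], and the Gaussian conditioning method of [Bo], [BaM]. Large $n$ computations with similar random operators are familiar from supersymmetric models in physics [FGMS], but no result from there is used.

The Hilbert function of generic forms is the same over all fields of characteristic zero. Unless otherwise stated, we therefore take $k=\CC$.

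\section{Inverse systems}

Let $\gamma$ be the standard complex Gaussian measure on $\CC^n$. We give $R$ the inner product $\langle u,w\rangle=\int u\bar w\,d\gamma$. The monomials are orthogonal and $\|x^A\|^2=A!$. The adjoint of multiplication by $f$ is $f^*=\bar f(\partial_1,\ldots,\partial_n)$, where $\bar f$ has the conjugate coefficients. On $R_t$ we have
$$\sum_i x_i\partial_i=t,\qquad \sum_i\partial_ix_i=n+t.$$
If $I$ is generated by forms $f_1,\ldots,f_m$, its {\it inverse system} $I^\perp$ is the common kernel of the $f_a^*$. It is closed under differentiation, and $\dim I_t^\perp=\dim(R/I)_t$. For a subspace $W\subseteq R_t$, let $\partial^jW$ be the span of the derivatives of order $j$ of its elements.

The first lemma shows that a generic form lowers the Hilbert function considerably if derivatives span large spaces. Its first order version is the classical tangent space argument for matrices of maximal rank.

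\begin{Lemma}\label{deform}
Let $J$ be a homogeneous ideal, $f$ a generic form of degree $d\ge1$, and $W=(J,f)_t^\perp$. Then
$$\dim(R/J)_t\ge\sum_{j\ge0}\dim\partial^{jd}W.$$
\end{Lemma}

\begin{proof}
Let $u\in W$ and $g\in R_d$. Since $f$ is generic, the rank of $f^*-\eps g^*$ on $J_t^\perp$ is constant near $\eps=0$. Hence its kernel contains a power series $\sum u_j\eps^j$ with $u_j\in J_t^\perp$ and $u_0=u$. From $f^*u_j=g^*u_{j-1}$ we get
$$(f^*)^ju_j=(g^j)^*u,\qquad (f^*)^{j+1}u_j=0.$$
Let $W_j$ be the kernel of $(f^*)^j$ on $J_t^\perp$. The powers $g^j$ span $R_{jd}$, so the image of $W_{j+1}/W_j$ under $(f^*)^j$ contains $\partial^{jd}W$. Now sum over $j$.
\end{proof}

The size of $\partial W$ can be estimated with the inner product.

\begin{Lemma}\label{trace}
Let $P$ be the orthogonal projection onto $I^\perp$. Assume that $\sum_i\|Px_iu\|^2\le c\|u\|^2$ for all $u\in I_{t-1}^\perp$. Then $t\dim W\le c\dim\partial W$ for every subspace $W\subseteq I_t^\perp$. One can always take $c=n+t-1$.
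\end{Lemma}

\begin{proof}
Let $w$ and $u$ run through orthonormal bases of $W$ and $\partial W$. Then
$$t\dim W=\sum_{i,w}\|\partial_iw\|^2=\sum_{i,w,u}|\langle w,x_iu\rangle|^2\le\sum_{i,u}\|Px_iu\|^2.$$
The last assertion follows from $\sum_i\|x_iu\|^2=(n+t-1)\|u\|^2$.
\end{proof}

For a tuple $h=(h_1,\ldots,h_m)$ of polynomials put
$$L_h=\sum_ah_ah_a^*,\qquad M_p(h)=\frac1n\sum_i\langle L_h^px_i,x_i\rangle.$$
The number $M_p(h)$ is unchanged by unitary transformations of the variables or of the tuple. For $f=(f_1,\ldots,f_m)$ and $v\in\CC^n$, let $f^v$ be the tuple with entries $f_a(v+x)-f_a(v)$. Then $M_p(f^v)$ is a polynomial in $v,\bar v$. Every $u\in R$ defines a linear functional on such polynomials by
$$\Lambda_u(v^A\bar v^B)=\langle\partial^Bu,\partial^Au\rangle.$$

\begin{Lemma}\label{symbol}
For $u\in I^\perp$ and $p\ge1$ we have
$$\frac1n\sum_i\langle L_f^p(x_iu),x_iu\rangle=\Lambda_u\big(M_p(f^v)\big).$$
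\end{Lemma}

\begin{proof}
Let $Q\mapsto Q^v$ be the automorphism of the Weyl algebra given by $x_i\mapsto x_i+v_i$ and $\partial_i\mapsto\partial_i+\bar v_i$. Then $\langle Qu,u\rangle=\Lambda_u(\langle Q^v1,1\rangle)$, as one checks for $Q=x^A\partial^B$. For $Q=\frac1n\sum\partial_iL_f^px_i$ we have
$$\langle Q^v1,1\rangle=\frac1n\sum_i\langle L_{f(v+x)}^p(x_i+v_i),x_i+v_i\rangle.$$
Since $f_a^*u=0$, the functional $\Lambda_u$ vanishes on the ideal generated by all $f_a(v)$ and $\overline{f_a(v)}$. So we may replace $f(v+x)$ by $f^v$. The operator $L_{f^v}$ is symmetric and kills the constants. Hence we may also replace $x_i+v_i$ by $x_i$.
\end{proof}

The functional $\Lambda_u$ need not be positive, but it is bounded when $\deg u=O(n)$. For a polynomial $q$ in $v,\bar v$, let $\|q\|_\infty$ be the maximum of $|q|$ on the ball $|v|^2\le n$.

\begin{Lemma}\label{ball}
For every $l$ there is a constant $C$, independent of $n$, such that the following statements hold for all $q$ of degree at most $l$.\par
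{\rm (i)} $|q(v)|\le C(1+|v|^2/n)^l\|q\|_\infty$ for all $v$. The derivative $q'$ in any real unit direction satisfies $\|q'\|_\infty\le Cn^{-1/2}\|q\|_\infty$.\par
{\rm (ii)} $\|q\|_\infty\le2\max_Z|q|$ for a set $Z$ of at most $C^n$ points of the ball, which does not depend on $q$.\par
{\rm (iii)} $|\Lambda_u(q)|\le C(1+t/n)^l\|q\|_\infty$ for every unit vector $u\in R_t$.
\end{Lemma}

\begin{proof}
For (i), restrict $q$ to real planes through the origin, rescale, and use the equivalence of norms on the polynomials of degree $\le l$ in two variables. By (i), we can take for $Z$ a $\delta\sqrt n$-net of the ball, with $\delta>0$ depending only on $l$.

For (iii), let $\Delta=\sum\partial_{v_i}\partial_{\bar v_i}$. The Leibniz rule, applied to $\partial^Bx^A$, gives $\int q|u|^2d\gamma=\Lambda_u(e^\Delta q)$. Hence
$$\Lambda_u(q)=\int(e^{-\Delta}q)|u|^2d\gamma.$$
By (i), $\|\Delta q\|_\infty$ is at most a constant times $\|q\|_\infty$, and so is $\|e^{-\Delta}q\|_\infty$. It remains to apply the first inequality of (i) and the formula
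$$\int|v|^{2j}|u|^2d\gamma=(n+t)(n+t+1)\cdots(n+t+j-1).\qedhere$$
\end{proof}

\section{Random forms}

We fix $D\ge2$ and work in the following setting.\smallskip

$(*)$ The integer $n$ tends to infinity along some sequence. For each $n$ we are given $m>n$ degrees $2\le d_1,\ldots,d_m\le D$. If $m_d$ of them are equal to $d$, then $m_d/n\to\a_d<\infty$.\smallskip

Put $\a=\sum\a_d\ge1$. For $0<z<1$ put
$$F(z)=\sum_d\a_d\log(1-z^d)-\log(1-z),$$
$$\mu(z)=zF'(z)=\frac z{1-z}-\sum_d\a_d\frac{dz^d}{1-z^d},\qquad \tau^*=\sup\mu.$$
We can also write
\begin{equation}\label{mu}
\mu(z)=\sum_d\a_d\frac{z+2z^2+\cdots+(d-1)z^{d-1}}{1+z+\cdots+z^{d-1}}-(\a-1)\frac z{1-z}.
\end{equation}
This shows that $\tau^*$ is finite and continuous as a function of $(\a_d)$ in the region $\a\ge1$. For $\a=1$ it equals $\frac12\sum\a_d(d-1)$. Moreover,
$$(1-z)^2\mu'(z)=1-\sum_d\a_d\frac{d^2z^{d-1}}{(1+z+\cdots+z^{d-1})^2}$$
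is strictly decreasing. So $\mu$ increases from $0$ to $\tau^*$ on an initial interval and decreases afterwards. For $0<\tau<\tau^*$, let $z(\tau)$ be the least solution of $\mu(z)=\tau$. It is continuous and strictly increasing in $\tau$. For $\tau>\tau^*$ put $z(\tau)=1$.

This section is devoted to the proof of the following result.

\begin{Theorem}\label{growth}
In the setting $(*)$, let $I$ be generated by generic forms of degrees $d_1,\ldots,d_m$. Suppose that $t/n\to\tau>0$ with $\tau\ne\tau^*$, and let $\zeta<z(\tau)$. Then, for $n$ large, every subspace $W\subseteq I_t^\perp$ satisfies
$$\dim\partial W\ge\zeta\dim W.$$
\end{Theorem}

Since Grassmannians are complete, the tuples of forms for which some $W$ violates the inequality form a Zariski closed set. So it is enough to find one good tuple. Omitting forms enlarges $I^\perp$, and the proof uses $m>n$ only through $\a\ge1$. Hence we may omit all forms of those degrees $d$ for which $\a_d=0$.

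We choose
$$f_a=n^{-d/2}\sum_{|A|=d}\binom dA^{1/2}g_{a,A}\,x^A\qquad(d=d_a),$$
where the $g_{a,A}$ are independent standard complex Gaussian variables. This distribution is invariant under unitary transformations of the variables.

For a tuple $h$ put $\|h\|=\max_{|c|=1}\|\sum c_ah_a\|$. We need two standard facts, in which $q\ge2$ and $C$ is an absolute constant. The first is Chevet's inequality combined with Gaussian concentration [LT, Chapter 3]. For the second see [Pi, Chapter 2].\smallskip

(G1) If $h_1,\ldots,h_m$ are independent centered Gaussian vectors with covariance operators $\le\Sigma$, then the $L^q$-norm of $\|h\|$ is at most
$C\big(\sqrt{\tr\Sigma}+\sqrt{(m+q)\|\Sigma\|}\big)$.

(G2) Every polynomial $Y$ in independent standard Gaussian variables satisfies
$\|Y-\EE Y\|_{L^q}\le C\sqrt q\,\big\||\nabla Y|\big\|_{L^q}$.\smallskip

We first replace $f^v$ by a more symmetric tuple. Let $v=(\sqrt{\tau n},0,\ldots,0)$ and $d=d_a$. The coefficient in $f_a^v$ of a monomial $x^A$ of degree $j\ge1$ is a multiple of $g_{a,A+(d-j,0,\ldots,0)}$, with variance $O(n^{-j})$. If $x_1$ does not divide $x^A$, the variance is
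\begin{equation}\label{variance}
\binom dj\tau^{d-j}\binom jAn^{-j}.
\end{equation}
Replace the coefficients of the monomials of degree $\ge2$ which are divisible by $x_1$ by new independent Gaussian variables with variances (\ref{variance}). We get a tuple with independent coefficients,
$$h=Bx+N(x).$$
Here $B$ is an $m\times n$ matrix. Outside the first column, its entries in a row of degree $d$ have variance $\beta_d/n$, where $\beta_d=d\tau^{d-1}$. The non-linear part satisfies
$$\EE N_a(x)\overline{N_a(y)}=\xi_d(x\cdot\bar y/n),\qquad \xi_d(\kappa)=(\tau+\kappa)^d-\tau^d-\beta_d\kappa.$$

The covariances of $f_a^v$ and $h_a$ are bounded by the operator which equals $Cn^{-j}$ on $R_j$ for $1\le j\le D$. It has trace $O(1)$ and norm $O(n^{-1})$. For $f_a^v-h_a$ we may restrict this operator to the spaces $x_1R_{j-1}$ with $j\ge2$. There it has trace $O(n^{-1})$ and norm $O(n^{-2})$. By (G1), for every fixed $c$,
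\begin{equation}\label{norms}
\|f^v\|,\ \|B\|,\ \|N\|=O(1)\quad\text{and}\quad\|f^v-h\|=O(n^{-1/2})\qquad\text{in }L^{cn}.
\end{equation}

The point of the next lemma is that the exponent of the norm is as large as $n$.

\begin{Lemma}\label{concentration}
Fix $p\ge1$. Uniformly for $\tau$ in a bounded set, $\EE M_p(h)=O(1)$ and
$$\|M_p(f^v)-\EE M_p(h)\|_{L^n}=O(n^{-1/2}).$$
\end{Lemma}

\begin{proof}
The multiplication map $R_i\otimes R_j\to R_{i+j}$ has norm $\binom{i+j}{i}^{1/2}$. Hence the map $(w_a)\mapsto\sum h_aw_a$ has norm $O(\|h\|)$ on tuples of bounded degree. Therefore, for any tuples $h,h'$ of degree $\le D$,
\begin{equation}\label{Lip}
|M_p(h)-M_p(h')|\le C\|h-h'\|\,(\|h\|+\|h'\|)^{2p-1}.
\end{equation}
By (\ref{norms}), this proves the first assertion and allows us to replace $f^v$ by $h$ in the second.

Let $\Phi(B)$ be the expectation of $M_p(Bx+N)$ with respect to $N$. The coefficients of $N$ have variance $O(n^{-2})$. By (\ref{Lip}), the gradient of $M_p(h)$ in the standard Gaussian variables which define $N$ has length $O(n^{-1}\|h\|^{2p-1})$. So (G2) gives
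$$\|M_p(h)-\Phi(B)\|_{L^n}=O(n^{-1/2}).$$

Let $B_d$ be the block of $B$ formed by the rows of degree $d$. The polynomial $\Phi$ has degree $\le2p$ in $B,\bar B$. It is invariant under $B_d\mapsto U_dB_dU$ for unitary matrices $U_d,U$. By the first fundamental theorem of invariant theory, $\Phi$ is a linear combination of products of normalized traces $\frac1n\tr(w)$. Here the $w$ are cyclic words in the matrices $B_d^*B_d$, of total length at most $p$.

We claim that the coefficients of this combination are bounded. Fix a small $c>0$. Take for $B_d$ the direct sum of $\lfloor cn\rfloor$ copies of a $p\times p$ matrix $B_d'$ of norm $\le1$, completed by zeros. Then $\Phi(B)=O(1)$ by (\ref{norms}) and (\ref{Lip}). Each normalized trace becomes $\lfloor cn\rfloor/n$ times the corresponding trace for the $B_d'$. Distinct products of traces of total length $\le p$ are linearly independent on tuples of $p\times p$ matrices [Pr]. They remain so on the Zariski dense set of tuples of positive matrices of norm $\le1$. The claim follows.

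The gradient of a normalized trace with respect to $B$ has Hilbert-Schmidt norm $O(n^{-1/2}(1+\|B\|)^{2p})$, and the entries of $B$ have variance $O(n^{-1})$. Thus, in standard Gaussian variables, $|\nabla\Phi|=O(n^{-1})$ in $L^n$. Another application of (G2) completes the proof.
\end{proof}

From now on $h$ is the tuple attached to the number $\tau$ of Theorem \ref{growth}.

\begin{Corollary}\label{uniform}
Fix $p\ge1$. The supremum of
$$\Big|\frac1n\sum_i\langle L_f^p(x_iu),x_iu\rangle-\EE M_p(h)\Big|$$
over the unit vectors $u\in I_{t-1}^\perp$, taken to be $0$ if there are none, tends to $0$ in probability.
\end{Corollary}

\begin{proof}
By unitary invariance, $\EE M_p(f^v)=\pi_n(|v|^2/n)$ for all $v$, where $\pi_n$ is a polynomial of bounded degree. By Lemma \ref{concentration}, its coefficients are bounded and $\pi_n(\tau)=\EE M_p(h)+o(1)$. Since $\Lambda_u(|v|^{2j})=(t-1)\cdots(t-j)$, we get
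$$\Lambda_u\big(\pi_n(|v|^2/n)\big)=\EE M_p(h)+o(1).$$
Put $q(v)=M_p(f^v)-\pi_n(|v|^2/n)$. Lemma \ref{ball} (ii) and Lemma \ref{concentration} give
$$\EE\|q\|_\infty\le2\Big(\sum_{v\in Z}\EE|q(v)|^n\Big)^{1/n}=O(n^{-1/2}).$$
Now apply Lemma \ref{symbol} and Lemma \ref{ball} (iii).
\end{proof}

We also need to know how fast the moments grow with $p$. The estimate of the pairings below is taken from [HaT].

\begin{Lemma}\label{moments}
There is a constant $C$ such that $\EE M_p(h)\le(Cp)^{2p}$ whenever $p\ge1$ and $n\ge pD$.
\end{Lemma}

\begin{proof}
Put $l=pD$. Let $T:(R_{\le l})^m\to R_{\le l}$ send $(w_a)$ to the part of degree $\le l$ of $\sum h_aw_a$. Then $L_h^px_i=(TT^*)^px_i$. For $w\in R_{\le l}$ and $1\le j\le D$ we have
$$\sum_{|A|=j}\|\partial^Aw\|^2\le l^j\|w\|^2,\qquad\sum_{|A|=j}\|x^Aw\|^2\le(n+l+j)^j\|w\|^2.$$
Hence $\EE\|h_a^*w\|^2\le C(l/n)\|w\|^2$ and $\EE\|h_aw\|^2\le C\|w\|^2$. So $\EE TT^*$ and $\EE T^*T$ have norm at most $\sigma^2=C'l$, with $C'$ independent of $p$ and $n$.

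Write $T=\sum g_\lambda T_\lambda$ with independent standard complex Gaussian variables $g_\lambda$. By Wick's formula, $\EE(TT^*)^p$ is the sum over the permutations $\pi$ of $\{1,\ldots,p\}$ of
$$\sum_{\lambda_1,\ldots,\lambda_p}T_{\lambda_1}T^*_{\lambda_{\pi(1)}}\cdots T_{\lambda_p}T^*_{\lambda_{\pi(p)}}.$$
Attach to each of the $p$ indices its own tensor factor, with matrix units $E_{\lambda\lambda'}$ and an extra label $0$. Tensor the left occurrence of an index $\lambda$ with $E_{0\lambda}$ and the right one with $E_{\lambda0}$, and sum each of the $2p$ factors separately. Their product is the above sum tensored with $E_{00}^{\otimes p}$. Each factor has norm $\le\sigma$. Therefore $\EE M_p(h)\le p!\,\sigma^{2p}$.
\end{proof}

Next we approximate the variables by elements of the ideal $(h_1,\ldots,h_m)$. Put $\kappa_0=1$, and let $\kappa_{j+1}$ be the unique positive solution $\kappa$ of
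\begin{equation}\label{recursion}
\kappa+\sum_d\a_d\frac{\beta_d\kappa}{\xi_d(\kappa_j)+\beta_d\kappa}=1.
\end{equation}
This solution is less than $1$ and increases with $\kappa_j$. So the sequence decreases to a limit $\kappa_\infty\ge0$. Suppose that $\kappa_\infty>0$ and put $z=\tau/(\tau+\kappa_\infty)$. In the limit (\ref{recursion}) becomes
$$\frac{1-z}z\Big(\tau+\sum_d\a_d\frac{dz^d}{1-z^d}\Big)=1,$$
that is, $\mu(z)=\tau$. Hence in all cases
\begin{equation}\label{limit}
\frac\tau{\tau+\kappa_\infty}\ge z(\tau).
\end{equation}

\begin{Lemma}\label{iteration}
Fix $j\ge0$. There are random polynomials $e_i$ and $U_{ia}$, of degrees bounded independently of $n$, such that $x_i=e_i+\sum_aU_{ia}h_a$ and
$$\frac1n\,\EE\sum_i\|e_i\|^2\to\kappa_j,\qquad\frac1n\,\EE\sum_{i,a}\|U_{ia}\|^2=O(1).$$
\end{Lemma}

\begin{proof}
Regard $x$ as a standard Gaussian vector independent of $B$ and $N$, so that the squared norms in the statement become expectations over $x$. We construct a vector $e^{(j)}$ and a matrix $U^{(j)}$ with $x=e^{(j)}+U^{(j)}h$, starting from $e^{(0)}=x$ and $U^{(0)}=0$.

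At step $j$, let $\Xi$ be the diagonal matrix with entries $\xi_{d_a}(\kappa_j)>0$. Put
$$G=(1+B^*\Xi^{-1}B)^{-1},\qquad K=GB^*\Xi^{-1}.$$
Then $1-KB=G$ and $G^2+K\Xi K^*=G$. In particular, $G$ and $K$ have bounded norm. Define
$$e^{(j+1)}=x-K\big(Bx+N(e^{(j)})\big)=Gx-KN(e^{(j)}).$$
Let $J$ be the mean of the Jacobian matrix $N'$ over the segment from $e^{(j)}$ to $x$. Its entries are polynomials in $x$, and $N(x)-N(e^{(j)})=JU^{(j)}h$. So we can take $U^{(j+1)}=K(1-JU^{(j)})$.

For $|y|^2\le n$ and a unit vector $c\in\CC^m$, the variable $\sum c_aN_a(y)$ is Gaussian with bounded variance. Its $L^n$-norm is therefore $O(\sqrt n)$. Using Lemma \ref{ball} (ii) and a net for $c$, we see that $Y=n^{-1/2}\max_{|y|^2\le n}|N(y)|$ is bounded in $L^n$. By Lemma \ref{ball} (i),
$$n^{-1/2}|N(y)|+\|N'(y)\|\le CY(1+|y|^2/n)^D$$
for all $y$. By induction, every moment of $n^{-1/2}|e^{(j)}|$ and of the operator norm of $U^{(j)}$ is bounded. This gives the estimate for the $U_{ia}$. It also reduces the other assertion to showing that $|e^{(j)}|^2/n\to\kappa_j$ in probability.

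For $d_a=d$, write $N_a(y)=\Gamma_a\cdot w_d(y)$. Here the $\Gamma_a$ are independent standard Gaussian vectors, and $w_d(y)$ is a vector of weighted monomials with $|w_d(y)|^2=\xi_d(|y|^2/n)$. Choose successively orthonormal vectors $o_{d,0},o_{d,1},\ldots$ such that $w_d(e^{(l)})$ lies in the span of $o_{d,0},\ldots,o_{d,l}$. Let $\eta_{d,l}\in\CC^m$ have the entries $\Gamma_a\cdot o_{d,l}$ for $d_a=d$, and $0$ otherwise.

The vector $e^{(l)}$, and hence $o_{d,l}$, depends only on $x$, $B$ and the $\eta_{d',l'}$ with $l'<l$. Given these data, the component of $\Gamma_a$ which has not yet been observed is still standard Gaussian. So the $\eta_{d,l}$ are independent standard Gaussian vectors in their blocks, and they are independent of $(x,B)$. We have
$$N(e^{(j)})=\sum_d\sum_{l\le j}c_{d,l}\,\eta_{d,l},\qquad\sum_{l\le j}|c_{d,l}|^2=\xi_d(|e^{(j)}|^2/n),$$
with random scalars $c_{d,l}$. The inner products among the finitely many vectors $Gx$ and $K\eta_{d,l}$ have variance $O(n)$ given $B$. For distinct vectors their conditional mean is $0$. If $|e^{(j)}|^2/n\to\kappa_j$, it follows that, in probability,
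$$\frac1n|e^{(j+1)}|^2=\frac1n\tr(G^2+K\Xi K^*)+o(1)=\frac1n\tr G+o(1).$$

Outside the first column, the entries of $\Xi^{-1/2}B$ in a row of degree $d$ have variance $\theta_d/n$, where $\theta_d=\beta_d/\xi_d(\kappa_j)$. Changing one column changes $\tr G$ by at most $2$. By the Marchenko-Pastur theorem [MP], $\frac1n\tr G$ converges in probability to the positive solution of
$$\kappa+\sum_d\a_d\frac{\theta_d\kappa}{1+\theta_d\kappa}=1.$$
This solution is $\kappa_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
If the statement fails for infinitely many $n$, we restrict to these $n$. So we are free to pass to subsequences.

Define $T$ as in the proof of Lemma \ref{moments}, but with $l=n$. Consider the probability measure on $[0,\infty)$ given by
$$\nu_n(\Omega)=\frac1n\,\EE\sum_i\|1_\Omega(TT^*)x_i\|^2.$$
Its $p$-th moment is $\EE M_p(h)$ for $n\ge pD$. By Lemma \ref{moments}, we may assume that $\nu_n$ converges to a probability measure $\nu$, weakly and with all moments. Moreover, $\int e^{c\sqrt\lambda}d\nu(\lambda)<\infty$ for some $c>0$.

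The operator $1_{[0,\delta)}(TT^*)\,T$ has norm at most $\sqrt\delta$. Hence Lemma \ref{iteration} gives
$$\nu(\{0\})\le\liminf\nu_n([0,\delta))\le\big(\sqrt{\kappa_j}+C_j\sqrt\delta\big)^2$$
for all $j$ and all $\delta>0$. Thus $\nu(\{0\})\le\kappa_\infty$.

Polynomials are dense in $L^2$ of any measure on the line which has an exponential moment. Substituting $\lambda=y^2$ and taking even parts, we see that they are dense in $L^2(\lambda^2d\nu)$. Let $\eps>0$. Approximate $1/\lambda$ in this space by a real polynomial $q_1$, and put $q=1-\lambda q_1$. We obtain
$$q(0)=1,\qquad\int q^2d\nu\le\kappa_\infty+\eps.$$

Since $I^\perp=\ker L_f$, we have $P=Pq(L_f)$. Apply Corollary \ref{uniform} to the non-constant terms of $q^2$. The constant term contributes $(n+t-1)/n$, which tends to $1+\tau$. So, with probability tending to $1$, every unit vector $u\in I_{t-1}^\perp$ satisfies
$$\frac1n\sum_i\|Px_iu\|^2\le\frac1n\sum_i\|q(L_f)x_iu\|^2\le\tau+\kappa_\infty+2\eps.$$
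For $\eps$ small, Lemma \ref{trace} and (\ref{limit}) now give $\dim\partial W\ge\zeta\dim W$ for all $W\subseteq I_t^\perp$.
\end{proof}

Theorem \ref{growth} applies to every sequence of degrees $t$. It therefore holds with $\zeta=z(t/n)-o(1)$, uniformly for $t/n$ in a compact subset of $(0,\tau^*)$.

\section{Fr\"oberg's conjecture}

We can now determine the top degree and the growth rate of the Hilbert function of generic forms. For $0\le\tau\le\tau^*$ put
$$S(\tau)=-\int_0^\tau\log z(\sigma)\,d\sigma.$$
This function is continuous and strictly concave. Differentiation shows that $S(\tau)=F(z(\tau))-\tau\log z(\tau)$ for $0<\tau<\tau^*$. This is the saddle point exponent of Fr\"oberg's series.

\begin{Theorem}\label{Hilbert}
In the setting $(*)$, let $I$ be generated by generic forms of degrees $d_1,\ldots,d_m$, and put $H(t)=\dim(R/I)_t$. Then\par
{\rm (i)} $r_0(R/I)=\tau^*n+o(n)$.\par
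{\rm (ii)} If $t/n\to\tau$ with $0<\tau<\tau^*$, then $\log H(t)=nS(\tau)+o(n)$.
\end{Theorem}

\begin{proof}
We first show that $H(t)=0$ for $n$ large if $t/n\to\tau>\tau^*$. By semicontinuity, it suffices to find one ideal with this property.

Suppose that $\a=1$. The algebra $R/(x_1^{d_1},\ldots,x_n^{d_n})$ has the strong Lefschetz property [St]. So its quotient by $(x_1+\cdots+x_n)^{d_{n+1}}$ vanishes in degrees at least $\frac12\big(\sum_{a\le n}(d_a-1)+d_{n+1}\big)$. This number is $\tau^*n+o(n)$.

Suppose that $\a>1$. Choose $d$ with $\a_d>0$, and omit $\lceil\delta n\rceil$ forms of degree $d$. For $\delta>0$ small, the remaining degrees satisfy $(*)$, and their value of $\tau^*$ is still less than $\tau$. Let $J_0$ be generated by generic forms of these degrees. Fix $l$ with $(l/2)^\delta>2^{1+\tau}$ and $\zeta<1$ with $\zeta^{ld}\ge1/2$. Apply Theorem \ref{growth} in the degrees $t,t-1,\ldots,t-ld+1$. For $n$ large we get
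$$\dim\partial^{jd}W\ge\tfrac12\dim W\qquad(0\le j\le l)$$
for every $W\subseteq(J_0)_t^\perp$. Now add generic forms of degree $d$ one at a time, obtaining ideals $J_0\subseteq J_1\subseteq\cdots$. Since $(J_i)_t^\perp\subseteq(J_0)_t^\perp$, Lemma \ref{deform} gives
$$\dim(R/J_{i-1})_t\ge\frac l2\dim(R/J_i)_t.$$
After $\lceil\delta n\rceil$ steps the dimension is at most $2^{n+t}(l/2)^{-\delta n}<1$. This proves $r_0(R/I)\le\tau^*n+o(n)$.

Next we bound $H$ from above. Taking $W=I_t^\perp$ in Theorem \ref{growth}, we get
\begin{equation}\label{ratio}
H(t-1)\ge\big(z(t/n)-o(1)\big)H(t),
\end{equation}
uniformly for $\delta\le t/n\le\tau^*-\delta$, where $\delta>0$ is arbitrary. For $t\le\delta n$ we use $H(t)\le\dim R_t$. For $t\ge(\tau^*-\delta)n$ we use the inequality $tH(t)\le(n+t-1)H(t-1)$ of Lemma \ref{trace}. Multiplying these estimates and letting $\delta\to0$, we obtain, uniformly in $t$,
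\begin{equation}\label{upper}
\log H(t)\le nS(\min\{t/n,\tau^*\})+o(n).
\end{equation}

For the lower bounds, fix $0<\tau_1<\tau^*$ and put $z=z(\tau_1)$. Passing to the quotient by a form of degree $d$ multiplies the value of a Hilbert series at $z$ by at least $1-z^d$. Hence
$$\sum_tH(t)z^t\ge e^{nF(z)-o(n)}.$$
The sum has $O(n)$ non-zero terms, so one term, of index $t_1$, satisfies the same inequality. The function $S(\sigma)+\sigma\log z$ attains its maximum $F(z)$ on $[0,\tau^*]$ only at $\sigma=\tau_1$. Since $t_1\le\tau^*n+o(n)$, it follows from (\ref{upper}) that
$$t_1/n\to\tau_1,\qquad\log H(t_1)\ge nS(\tau_1)-o(n).$$
Letting $\tau_1\to\tau^*$ completes the proof of (i). For (ii), choose $\tau_1>\tau$ and apply (\ref{ratio}) between $t$ and $t_1$. This gives $\log H(t)\ge nS(\tau)-o(n)$, and (\ref{upper}) is the opposite inequality.
\end{proof}

The proof shows that (\ref{ratio}) is almost always close to an equality. This yields an approximate form of the maximal rank property.

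\begin{Corollary}\label{rank}
Let $I$ be as in Theorem \ref{Hilbert}. Fix $d\ge1$ and $\eps>0$, and let $g$ be a generic form of degree $d$. For all but $o(n)$ values of $t$, the multiplication map $g:(R/I)_{t-d}\to(R/I)_t$ has rank at least
$$(1-\eps)\min\{H(t-d),H(t)\}.$$
\end{Corollary}

\begin{proof}
By Theorem \ref{Hilbert} (i), it is enough to consider the range $\delta\le t/n\le\tau^*-\delta$ for every fixed $\delta>0$. There $z=z(t/n)$ stays away from $0$ and $1$. The numbers $\log\big(H(t-1)/zH(t)\big)$ are at least $-o(1)$ by (\ref{ratio}), and their sum is $o(n)$ by Theorem \ref{Hilbert} (ii). Hence $H(t-d)=(z^d+o(1))H(t)$ for all but $o(n)$ values of $t$.

Let $W=(I,g)_t^\perp$. Lemma \ref{deform} and Theorem \ref{growth} give $\dim W\le(1-z^d+o(1))H(t)$. So the rank $H(t)-\dim W$ is at least $(z^d-o(1))H(t)$.
\end{proof}

We come to the main result.

\begin{Theorem}\label{main}
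Given $C,D$ and $\eps>0$, there is an integer $n_0$ with the following property. Let $n\ge n_0$, $m\le Cn$ and $2\le d_1,\ldots,d_m\le D$. Let $k$ be an infinite field, and let $I\subset R$ be generated by forms of these degrees. Suppose that $\dim R/I\le s<n$ and $s>n-m$. Then\par
{\rm (i)} $r_s(R/I)\ge\Theta(n-s;d_1,\ldots,d_m)-\eps n$.\par
{\rm (ii)} If $k$ has characteristic zero and the forms are generic, then
$$|r_s(R/I)-\Theta(n-s;d_1,\ldots,d_m)|\le\eps n.$$
\end{Theorem}

\begin{proof}
Put $n'=n-s<m$ and $\Theta=\Theta(n';d_1,\ldots,d_m)$. Let $\rho$ be the top degree of the quotient of $\CC[x_1,\ldots,x_{n'}]$ by generic forms of degrees $d_1,\ldots,d_m$.

Forms in $n'$ variables generate all forms of degree $t$ if and only if a certain matrix has a non-zero minor of a given size. These minors are polynomials over $\mathbb Z$ in the coefficients of the forms. If one of them takes a non-zero value over some field, it is non-zero for generic forms in characteristic zero. Hence $r_s(R/I)\ge\rho$. In case (ii) equality holds, since generic forms restrict to generic forms in $x_1,\ldots,x_{n'}$.

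It remains to show that $|\rho-\Theta|\le\eps n$ for $n$ large. Suppose that this fails along a sequence with $n\to\infty$. Both numbers lie between $0$ and $(D-1)n'$, as one sees by keeping only $n'$ of the forms and using (\ref{mu}). Hence $n'\ge\eps n/D$. After passing to a subsequence, we are in the setting $(*)$ with $n'$ variables. Then $\rho/n'\to\tau^*$ by Theorem \ref{Hilbert}, and $\Theta/n'\to\tau^*$ by the continuity of $\tau^*$. This is a contradiction.
\end{proof}

For given $n$ and $d_1,\ldots,d_m$, the same minors show that (ii) holds in all but finitely many positive characteristics. We do not know whether it holds in a fixed positive characteristic as $n\to\infty$.

Theorem \ref{main} can be read as a statement about Borel-fixed ideals.

\begin{Corollary}\label{gin}
Let $k$ have characteristic zero, and let $I$ be generated by $m=O(n)$ generic forms of bounded degrees $d_a\ge2$. Uniformly for $1\le j\le\min\{n,m-1\}$, we have
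$$\min\{t|\ x_j^t\in\gin(I)\}=\Theta(j;d_1,\ldots,d_m)+o(n).$$
If $m>n$, the largest degree of a minimal generator of $\gin(I)$ is $\Theta(n;d_1,\ldots,d_m)+o(n)$.
\end{Corollary}

\begin{proof}
By [HT, Corollary 1.4 and Theorem 2.3], the left side equals $r_{n-j}(R/I)+1$. If $m>n$, then $\gin(I)$ contains all monomials of degree $r_0(R/I)+1$. The power of $x_n$ of this degree is one of its minimal generators.
\end{proof}

For quadrics the supremum can be evaluated in closed form.

\begin{Example}
{\rm Let $d_1=\cdots=d_m=2$ and $m>n$. With $y=(1-z)/(1+z)$ we have
$$\frac{nz}{1-z}-\frac{2mz^2}{1-z^2}=m-\frac n2-\frac12\Big(my+\frac{m-n}y\Big).$$
Hence $m=O(n)$ generic quadrics satisfy
$$r_0(R/I)=m-\frac n2-\sqrt{m(m-n)}+o(n).$$
This is the formula predicted in [BFSY]. For $m=2n$ the constant in front of $n$ is $\frac32-\sqrt2=0.0857\ldots$.}
\end{Example}

\begin{Example}
{\rm Let $I$ be a complete intersection of $n$ generic quadrics in $n$ variables, so that $\dim(R/I)_t=\binom nt$. For $1\le s<n$, Theorem \ref{main} and [HT, Theorem 2.4] give
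$$r_s(R/I)=\tfrac12\big(\sqrt n-\sqrt s\big)^2+o(n),\qquad r_s(R/I^{lex})=n-s,$$
where $I^{lex}$ is the lex-segment ideal with the same Hilbert function. Since $r_0(R/I)=n$, the condition $s>n-m$ in Theorem \ref{main} (ii) cannot be weakened to $s\ge n-m$.}
\end{Example}

\section*{References}

\noindent [A] D.~Anick, Thin algebras of embedding dimension three, J. Algebra 100 (1986), 235-259.\par

\noindent [BFSY] M.~Bardet, J.-C.~Faug\`ere, B.~Salvy and B.-Y.~Yang, Asymptotic behaviour of the degree of regularity of semi-regular polynomial systems, Proceedings of MEGA 2005.\par

\noindent [BaM] M.~Bayati and A.~Montanari, The dynamics of message passing on dense graphs, with applications to compressed sensing, IEEE Trans. Inform. Theory 57 (2011), 764-785.\par

\noindent [Be] F.~A.~Berezin, Wick and anti-Wick operator symbols, Math. USSR Sbornik 15 (1971), 577-606.\par

\noindent [Bo] E.~Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington-Kirkpatrick model, Comm. Math. Phys. 325 (2014), 333-366.\par

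\noindent [D] C.~Diem, The XL-algorithm and a conjecture from commutative algebra, ASIACRYPT 2004, Lecture Notes in Comput. Sci. 3329, Springer, 2004, 323-337.\par

\noindent [EaS] P.~Eakin and A.~Sathaye, Prestable ideals, J. Algebra 41 (1976), 439-454.\par

\noindent [F] R.~Fr\"oberg, An inequality for Hilbert series of graded algebras, Math. Scand. 56 (1985), 117-144.\par

\noindent [FGMS] W.~Fu, D.~Gaiotto, J.~Maldacena and S.~Sachdev, Supersymmetric Sachdev-Ye-Kitaev models, Phys. Rev. D 95 (2017), 026009.\par

\noindent [HaT] U.~Haagerup and S.~Thorbj\o rnsen, Random matrices and $K$-theory for exact $C^*$-algebras, Doc. Math. 4 (1999), 341-450.\par

\noindent [HT] L.~T.~Hoa and N.~V.~Trung, Borel-fixed ideals and reduction number, J. Algebra 270 (2003), 335-346.\par

\noindent [HL] M.~Hochster and D.~Laksov, The linear syzygies of generic forms, Comm. Algebra 15 (1987), 227-239.\par

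\noindent [HK] J.-T.~Hsieh and P.~K.~Kothari, Algorithmic thresholds for refuting random polynomial systems, Proceedings of SODA 2022.\par

\noindent [KY] M.~Kudo and K.~Yokoyama, Specialization of Gr\"obner bases and a criterion for Moreno-Soc\'{\i}as' conjecture, arXiv:2611.39419.\par

\noindent [LT] M.~Ledoux and M.~Talagrand, Probability in Banach Spaces, Springer, 1991.\par

\noindent [MP] V.~A.~Marchenko and L.~A.~Pastur, Distribution of eigenvalues for some sets of random matrices, Math. USSR Sbornik 1 (1967), 457-483.\par

\noindent [M] G.~Moreno-Soc\'{\i}as, Degrevlex Gr\"obner bases of generic complete intersections, J. Pure Appl. Algebra 180 (2003), 263-283.\par

\noindent [N] G.~Nenashev, A note on Fr\"oberg's conjecture for forms of equal degrees, C. R. Math. Acad. Sci. Paris 355 (2017), 272-276.\par

\noindent [P] K.~Pardue, Generic sequences of polynomials, J. Algebra 324 (2010), 579-590.\par

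\noindent [Pi] G.~Pisier, Probabilistic methods in the geometry of Banach spaces, Lecture Notes in Math. 1206, Springer, 1986, 167-241.\par

\noindent [Pr] C.~Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306-381.\par

\noindent [St] R.~P.~Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner property, SIAM J. Algebraic Discrete Methods 1 (1980), 168-184.\par

\end{document}
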